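# The $n$-conjecture of Browkin and Brzeziński is false

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $n$-conjecture (1994) extends the $abc$ conjecture to sums of $n$ integers. It predicts that if coprime integers $A_1,\dots,A_n$ have sum zero and no vanishing subsum, then $\max|A_i|\ll_{n,\varepsilon}\operatorname{rad}(A_1\cdots A_n)^{2n-5+\varepsilon}$. We disprove this for $n=10$, and for all larger $n$ with at most nine exceptions. We also show that the predicted growth rate is wrong: any valid exponent is at least $(2+\frac1{140})n-O(1)$. The same conclusions hold for the polynomial form of the conjecture. The counterexamples are explicit and the proofs are self-contained.

## 1. Introduction

### The conjecture and what was known

For $n\ge3$, consider the $n$-tuples of nonzero integers such that

- $A_1+\dots+A_n=0$;
- $\gcd(A_1,\dots,A_n)=1$;
- no nonempty proper subsum vanishes.

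Put
$$Q_n=\limsup\frac{\log\max_i|A_i|}{\log\operatorname{rad}(A_1\cdots A_n)},$$
where the limit superior is taken over these tuples as $\max|A_i|\to\infty$. Here $\operatorname{rad}$ denotes the product of the distinct prime divisors. The $abc$ conjecture says that $Q_3=1$. Browkin and Brzeziński [BB] proved that $Q_n\ge2n-5$ and proposed the following.

**The $n$-conjecture.** $Q_n=2n-5$ for every $n\ge3$.

There is a parallel problem for polynomials. Let $f_1,\dots,f_n\in\mathbb C[t]$, not all constant, have sum zero, no common zero and no vanishing proper subsum. Let $s$ be the number of distinct zeros of $f_1\cdots f_n$. Voloch [Vol] and Brownawell and Masser [BM] extended the Mason–Stothers theorem by proving
$$\max_i\deg f_i\le\binom{n-1}{2}(s-1).$$
For pairwise coprime polynomials spanning a space of dimension $n-1$, the constant can be lowered to $n-2$. See Dyakonov [Dy], who extends that version to analytic functions on bounded domains. In general, the polynomial $n$-conjecture predicts
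$$\max_i\deg f_i\le(2n-5)(s-1).\tag{1}$$
By the bound of [Vol, BM], this is true for $n=3$ and $n=4$.

To our knowledge, $2n-5$ has remained the best lower bound for the optimal constant in both problems. Granville [Gr] discusses both as open, and notes the lack of compelling evidence for the polynomial inequality. Hölzl, Kleine and Stephan [HKS] (see also [Ta]) disproved a different conjecture, due to Ramaekers, which predicts the exponent $1$ for pairwise coprime integers.

In the positive direction, Lebl and Peters [LP], extending work of D'Angelo, Kos and Riehl, proved the following. If a real relation among $n$ distinct monomials of degree $d$ in $x,y,z$ holds on $x+y+z=0$, and has no common factor and no vanishing subsum, then $d\le2n-5$. So no identity of that classical kind can improve on [BB].

### New results

**Theorem 1.** *We have $Q_{10}\ge16$, $Q_{11}\ge18$ and $Q_{12}\ge20$. More generally,*
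$$Q_n\ge2n-4$$
*for every $n\ge10$ outside the set $E=\{13,14,15,16,17,23,24,25,33\}$. The $n$-conjecture is false for all these $n$.*

Changing the constant $5$ does not repair the conjecture.

**Theorem 2.** *For every $n\ge3$,*
$$Q_n\ge2n-5+\frac12\left\lfloor\frac{n-2}{70}\right\rfloor .$$
*In particular, $\liminf_{n\to\infty}Q_n/n\ge2+\frac1{140}$.*

Both theorems come from polynomial identities.

**Theorem 3.** *In each of the following cases there are $f_1,\dots,f_n\in\mathbb Z[t]$ with sum zero and no common zero, any $n-1$ of which are linearly independent over $\mathbb C$, with the stated properties.*

*(a) If $n\ge10$ and $n\notin E$: all zeros lie in $\{0,\pm1\}$, and $\max\deg f_i\ge2(2n-4)$.*

*(b) If $n\ge3$: all zeros lie in $\{0,\pm1,\pm i\}$, and $\max\deg f_i\ge4(2n-5)+2\lfloor(n-2)/70\rfloor$.*

Thus (1) is false. The substitution $t\mapsto t^k$ shows that adding a constant depending on $n$ to its right side does not help.

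Our smallest example is the following ten-term identity, in which $w=t^2-1$:
$$\begin{aligned}
&(t+1)^{22}w^5-(t-1)^{22}w^5-2^{16}t^{27}+2^{16}t^5\\
&\quad-44\,tw^{15}-3520\,t^3w^{13}-13312\,t^5w^{11}\\
&\quad+13\cdot2^{16}t^{11}w^5+55\cdot2^{16}t^{13}w^3+11\cdot2^{16}t^{15}w=0 .
\end{aligned}\tag{2}$$
Here $s=3$ and the largest degree is $32$, whereas (1) allows only $30$. When $t$ is a large power of $2$, the largest term has size about $t^{32}$ and the radical of the product is $O(t^2)$.

### The idea

The examples of [BB] come from writing $x^d+y^d$, for $x+y=1$, as a polynomial $P_d(T)$ in $T=4xy$. Thus $P_d(T)$ is a sum of just two units on a double cover of the punctured $T$-line. The only branch point of this cover outside $\{0,\infty\}$ is $T=1$.

The map $T\mapsto1/T$ fixes that point. We can therefore use $P_d(T)$ and a reversed polynomial $P_{d'}(1/T)$ in the same identity without creating a new branch point. Scaling makes one coefficient cancel between the two. If a second coefficient also cancels, the identity beats $2n-5$. Coincidences among the coefficients of the $P_d$ were used earlier, without the reversal, by D'Angelo and Lebl [DL] to find further cases of equality $d=2n-5$.

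For Theorem 2 we insert two reversed polynomials into a classical hypergeometric identity. This gives a relation with $72$ terms, and we then glue many copies of it together.

## 2. Links and gluing

A *circuit* is a list $u_1,\dots,u_n$ of nonzero elements of $\mathbb Q(t)$ with sum zero, such that $\sum\lambda_iu_i=0$ with $\lambda_i\in\mathbb C$ implies $\lambda_1=\dots=\lambda_n$. We call the $\lambda_i$ *weights*. Any $n-1$ members of a circuit are linearly independent, so no proper subsum vanishes.

A *link* is a circuit with two distinguished members $U,V$, its *ends*, such that

- every $u_i/U$ has poles only in $\{0,\infty\}$;
- every $u_i/V$ has poles only in $\{1,-1\}$.

Its *width* is $n-2$. Its *degree* is the degree of the rational function $V/U$.

Put
$$S_4=\{0,\infty,\pm1\},\qquad S_6=\{0,\infty,\pm1,\pm i\}.$$
For $S=S_4$ or $S_6$, an *$S$-link* is a link whose members have all their zeros and poles in $S$.

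**Lemma 4.** *If there are $S$-links of widths $m_1,m_2$ and degrees $h_1,h_2$, then there is an $S$-link of width $m_1+m_2$ and degree $h_1+h_2$.*

*Proof.* Let the ends be $U_1,V_1$ and $U_2,V_2$. Divide the first link by $V_1$ and the second by $-U_2$, so that $V_1=1$ and $U_2=-1$. The members of the first link now have poles only in $\{\pm1\}$. Those of the second have poles only in $\{0,\infty\}$.

Delete $V_1$ and $U_2$, and call the remaining members $u_i$ and $v_j$ respectively. Together they form a list of $m_1+m_2+2$ functions with sum zero.

Suppose $\sum\lambda_iu_i+\sum\mu_jv_j=0$. Then $\sum\lambda_iu_i$ has no poles, so it is a constant $c$. Hence
$$\sum\lambda_iu_i-cV_1=0,\qquad\sum\mu_jv_j-cU_2=0.$$
Both original lists are circuits, so all $\lambda_i$ and $\mu_j$ equal $-c$. The new list is therefore a circuit.

It is a link with ends $U_1,V_2$, because
$$v_j/U_1=v_j\cdot(V_1/U_1),\qquad u_i/V_2=-u_i\cdot(U_2/V_2).$$
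Finally, $V_2/U_1=-(V_1/U_1)(V_2/U_2)$. Both factors have their poles in $\{0,\infty\}$ and their zeros in $\{\pm1\}$, so their degrees add. ∎

**Lemma 5.** *Suppose there is an $S$-link of width $n-2$ and degree $h>0$. Then there is a circuit $f_1,\dots,f_n\in\mathbb Z[t]$ with no common zero, with all zeros in $S$, and with $\max\deg f_i\ge h$. Moreover,*
$$Q_n\ge\frac{h}{|S|-2}.$$

*Proof.* Each member of the link is a rational number times a product of integer powers of $t$, $t-1$, $t+1$ and, if $S=S_6$, of $t^2+1$. Clear denominators and remove common polynomial factors. We obtain a circuit of polynomials $f_i$ with no common zero, each an integer times a product of powers of those factors. Since $V/U$ is a quotient of two of the $f_i$, we have $\max\deg f_i\ge h$.

The rest is the usual specialization argument. By Bézout's identity there are $g_i\in\mathbb Z[t]$ and a positive integer $M$ with $\sum g_if_i=M$. Let $X$ be a large power of $2$, and put
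$$G=\gcd(f_1(X),\dots,f_n(X)),\qquad A_i=f_i(X)/G.$$
Then $G$ divides $M$. The $A_i$ have sum zero and greatest common divisor $1$. Every nonempty proper subsum of the $f_i$ is a nonzero polynomial, so for large $X$ no such subsum of the $A_i$ vanishes.

We have $\max|A_i|\gg X^h$. The factor $t$ contributes only the prime $2$ to the radical, and the other factors have total degree $|S|-2$. Hence $\operatorname{rad}(A_1\cdots A_n)\ll X^{|S|-2}$. Now let $X\to\infty$. ∎

## 3. Links with ten, eleven and twelve members

For $d\ge1$ put
$$P_d(T)=\sum_{j=0}^{\lfloor d/2\rfloor}p_{d,j}T^j,\qquad p_{d,j}=\Bigl(-\frac14\Bigr)^j\frac{d}{d-j}\binom{d-j}{j}.$$
The Girard–Waring formula says that
$$x^d+y^d=P_d(4xy)\qquad\text{if }x+y=1.\tag{3}$$
We need the following cases:
$$\begin{aligned}
P_7&=1-\tfrac74T+\tfrac78T^2-\tfrac7{64}T^3,\\
P_{11}&=1-\tfrac{11}4T+\tfrac{11}4T^2-\tfrac{77}{64}T^3+\tfrac{55}{256}T^4-\tfrac{11}{1024}T^5,\\
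P_{13}&=1-\tfrac{13}4T+\tfrac{65}{16}T^2-\tfrac{39}{16}T^3+\tfrac{91}{128}T^4-\tfrac{91}{1024}T^5+\tfrac{13}{4096}T^6,\\
P_{19}&=1-\tfrac{19}4T+\tfrac{19}2T^2-\tfrac{665}{64}T^3+\sum_{j=4}^9p_{19,j}T^j .
\end{aligned}$$
Adding coefficients gives three identities:
$$P_{11}(T)+T^3P_{11}(1/T)=-\tfrac{11}{1024}(T^{-2}+T^5)+\tfrac{55}{256}(T^{-1}+T^4)-\tfrac{13}{64}(1+T^3),\tag{4}$$
$$\begin{aligned}&P_{13}(T)-\tfrac{13}{16}T^2P_7(T)+\tfrac{13}{11}T^3P_{11}(1/T)\\&\qquad=-\tfrac{13}{1024}T^{-2}+\tfrac{65}{256}T^{-1}-\tfrac{27}{64}+\tfrac{117}{704}T^3+\tfrac{13}{4096}T^6,\end{aligned}\tag{5}$$
$$P_{19}(T)+\tfrac{38}7T^3P_7(1/T)=\tfrac{13}{32}-\tfrac{2223}{448}T^3+\sum_{j=4}^9p_{19,j}T^j.\tag{6}$$
Their right sides have $6$, $5$ and $8$ terms respectively.

Now set
$$T=\frac{-4t^2}{(t^2-1)^2},\quad\alpha=\frac{t^2}{t^2-1},\quad\beta=\frac{-1}{t^2-1},\quad\tilde\alpha=\frac{(t+1)^2}{4t},\quad\tilde\beta=-\frac{(t-1)^2}{4t}.$$
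Then $\alpha+\beta=\tilde\alpha+\tilde\beta=1$, $4\alpha\beta=T$ and $4\tilde\alpha\tilde\beta=1/T$. By (3),
$$P_d(T)=\alpha^d+\beta^d,\qquad P_d(1/T)=\tilde\alpha^d+\tilde\beta^d.\tag{7}$$
Use (7) to replace each summand on the left of (4), (5) and (6) by a pair of terms, and move the right sides to the left. This gives vanishing sums with
$$4+6=10,\qquad6+5=11,\qquad4+8=12$$
terms. Identity (2) is the first of them multiplied by $2^{16}t^5w^{11}$.

**Proposition 6.** *These sums are $S_4$-links of widths $8,9,10$ and degrees $32,36,40$.*

*Proof.* In each identity, write the first summand on the left as $P_d(T)$ and the last as $cT^3P_{d'}(1/T)$. Thus $(d,d')$ is $(11,11)$, $(13,11)$ or $(19,7)$.

*They are circuits.* Consider a linear relation among the terms. The substitution $t\mapsto-t$ fixes $T,\alpha,\beta$ and exchanges $\tilde\alpha,\tilde\beta$. Apply it and subtract. Since $\tilde\alpha^{d'}\ne\tilde\beta^{d'}$, the terms $cT^3\tilde\alpha^{d'}$ and $cT^3\tilde\beta^{d'}$ have the same weight.

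The substitution $t\mapsto1/t$ fixes $T,\tilde\alpha,\tilde\beta$ and exchanges $\alpha,\beta$. Applying it and subtracting gives
$$c_1(\alpha^d-\beta^d)-\tfrac{13}{16}c_2T^2(\alpha^7-\beta^7)=0.$$
Here $c_1,c_2$ are the differences of the weights within the respective pairs, and the second summand is present only for (5). At $t=0$ we have $\alpha=T=0$ and $\beta=1$. So $c_1=0$, and then $c_2=0$.

Each pair therefore has a single weight. By (7), the relation becomes an identity between Laurent polynomials in $T$. The monomial $T^1$ occurs only in the first and last summands on the left, with opposite nonzero coefficients. These two summands therefore have the same weight. In (5), the monomial $T^4$ shows in the same way that the middle summand also has this weight. The monomials on the right are linearly independent, so they all have this weight too.

*They are links.* The following table lists the orders at all zeros and poles.

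| | $t=0$ | $t=\infty$ | $t=1$ | $t=-1$ |
|---|---|---|---|---|
| $T$ | $2$ | $2$ | $-2$ | $-2$ |
| $\alpha$ | $2$ | $0$ | $-1$ | $-1$ |
| $\beta$ | $0$ | $2$ | $-1$ | $-1$ |
| $\tilde\alpha$ | $-1$ | $-1$ | $0$ | $2$ |
| $\tilde\beta$ | $-1$ | $-1$ | $2$ | $0$ |

Take $U=\alpha^d$ and $V=cT^3\tilde\alpha^{d'}$. The exponents $j$ on the right sides satisfy $6-d'<2j<d$. The table shows that at $\pm1$ every term has order at least $-d$, which is the order of $U$. At $0$ and $\infty$ every term has order at least $6-d'$, which is the order of $V$. So we have a link.

The function $V/U$ has poles of order $2d+d'-6$ at $0$ and $d'-6$ at $\infty$. Its degree is $2d+2d'-12$, which equals $32$, $36$ and $40$ in the three cases. ∎

**Proof of Theorems 1 and 3(a).** By Lemma 4 and Proposition 6, there is an $S_4$-link of width $m$ and degree $4m$ whenever $m$ is a sum of numbers from $\{8,9,10\}$. Sums of $k$ such numbers fill the interval $[8k,10k]$. These intervals cover every $m\ge8$ except
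$$11,\dots,15,\quad21,22,23,\quad31.$$
Apply Lemma 5 with $n=m+2$ and $h=4(n-2)$. ∎

## 4. A hypergeometric relation

Fix $N\ge1$ and put $d=6N+1$. Define $\Phi(T)=\sum_{j=0}^N\varphi_jT^j$ by
$$\varphi_0=1,\qquad\frac{\varphi_{j+1}}{\varphi_j}=-\frac{(N-j)(d-2j)}{2(j+1)(4N-j)}\quad(0\le j<N).\tag{8}$$
This is the terminating series ${}_2F_1(-N,-3N-\frac12;-4N;T)$.

We work in $\mathbb C[x,y,z]/(x+y+z)$ and its field of fractions. Put
$$T_x=\frac{4yz}{x^2},\qquad T_y=\frac{4zx}{y^2},\qquad T_z=\frac{4xy}{z^2}.$$
For $0\le j\le N$, the expression $x^dT_x^j$ is a monomial of degree $d$ divisible by $x^{4N+1}$, and similarly for $y$ and $z$.

The next identity is a symmetric form of the classical Padé identity for the binomial function. We include a proof, together with the uniqueness statement that we need.

**Lemma 7.** *We have*
$$x^d\Phi(T_x)+y^d\Phi(T_y)+z^d\Phi(T_z)=0.\tag{9}$$
*Every linear relation among the $3N+3$ elements $x^dT_x^j,\ y^dT_y^j,\ z^dT_z^j$ $(0\le j\le N)$ is a scalar multiple of this one.*

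*Proof.* Call the three summands $F_x,F_y,F_z$. All the elements are homogeneous of degree $d$, so linear relations can be tested after setting $z=-1$ and $y=1-x$.

*Existence.* Consider the operator
$$Df=x(1-x)f''-4N(1-2x)f'-2Nd\,f.$$
It is invariant under $x\mapsto1-x$. A polynomial $f=\sum c_mx^m$ satisfies $Df=0$ exactly when
$$(m+1)(m-4N)c_{m+1}=(m-2N)(m-d)c_m\qquad\text{for all }m\in\mathbb Z.$$
Replacing $m$ by $d-1-m$ shows that the sequence $(c_{d-m})$ satisfies the same recurrence. Hence, if $f$ is a polynomial solution of degree at most $d$, so is $x^df(1/x)$.

For $T=4x(1-x)$, differentiation gives
$$D(T^j)=4j(j-1-4N)T^{j-1}-2(N-j)(d-2j)T^j.$$
By (8), the polynomial $f_0(x)=\Phi(4x(1-x))$ satisfies $Df_0=0$. Now
$$F_z=-f_0(x),\qquad F_x=x^df_0(1/x),$$
and $F_y$ is obtained from $F_x$ by $x\mapsto1-x$. All three solve the same second-order equation, so there is a nontrivial relation
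$$\lambda_xF_x+\lambda_yF_y+\lambda_zF_z=0.$$

Return to homogeneous forms. Exchanging $x$ and $y$ and subtracting gives $(\lambda_x-\lambda_y)(F_x-F_y)=0$. We have $F_x\ne F_y$, since a nonzero form of degree $d$ is not divisible by $(xy)^{4N+1}$. So $\lambda_x=\lambda_y$. By symmetry all three coefficients are equal, which proves (9).

*Uniqueness.* It suffices to show that a relation in which $z^d$ has coefficient zero is trivial. Set $z=-1$ and $y=1-x$, and write the relation as $f+g+h=0$ by collecting the $x$-, $y$- and $z$-terms. Then
$$x^{4N+1}\mid f,\qquad(1-x)^{4N+1}\mid g,\qquad\deg f,\deg g\le d,\qquad\deg h\le2N,\qquad h(0)=0.$$
The Wronskian
$$W=f'h-fh'=-(g'h-gh')$$
has degree at most $d+2N-1=8N$. It is divisible by $x^{4N+1}(1-x)^{4N}$. Hence $W=0$.

If $h\ne0$, then $f$ and $g$ are constant multiples of $h$. They then have degree at most $2N$, so the divisibility conditions force $f=g=0$. This contradicts $h\ne0$.

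So $h=0$. Then $f=-g$ is divisible by $(x(1-x))^{4N+1}$, whose degree exceeds $d$. Thus $f=g=0$. Since $T_x,T_y,T_z$ are nonconstant, all coefficients of the relation vanish. ∎

## 5. A link with 72 members

**Proposition 8.** *There is an $S_6$-link of width $70$ and degree $562$.*

*Proof.* Take $N=23$ in Section 4, so that $d=139$.

**Step 1: a double cancellation.** Write
$$T^{12}P_{25}(1/T)=\sum_{j=0}^{12}q_jT^j,\qquad q_j=p_{25,12-j}.$$
For $0\le j\le11$, the definitions give
$$\frac{q_{j+1}}{q_j}=-\frac{4(12-j)(13+j)}{(2j+2)(2j+3)},\qquad\frac{\varphi_{j+1}}{\varphi_j}=-\frac{(23-j)(139-2j)}{(2j+2)(92-j)}.$$
The numbers $\kappa_j=\varphi_j/q_j$ $(0\le j\le12)$ are therefore positive rationals, and
$$\frac{\kappa_{j+1}}{\kappa_j}=\frac{(23-j)(139-2j)(2j+3)}{4(92-j)(12-j)(13+j)}=1+\frac{6831\,(j-7)}{4(92-j)(12-j)(13+j)}.$$
Consequently
$$\kappa_0>\dots>\kappa_7=\kappa_8<\dots<\kappa_{12}.$$
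Put $\kappa=\kappa_7$ and
$$\Psi(T)=\Phi(T)-\kappa T^{12}P_{25}(1/T).$$
This polynomial has degree $23$. Exactly two of its $24$ coefficients vanish, namely those of $T^7$ and $T^8$. So $\Psi$ has $22$ terms.

**Step 2: the identity.** Parametrize the circle $a^2+b^2=1$ by
$$a=\frac{2t}{t^2+1},\qquad b=\frac{t^2-1}{t^2+1}.$$
Then
$$1\pm a=\frac{(t\pm1)^2}{t^2+1},\qquad1+b=\frac{2t^2}{t^2+1},\qquad1-b=\frac2{t^2+1}.$$
So $a$, $b$, $1\pm a$ and $1\pm b$ have all their zeros and poles in $S_6$.

Put $x=a^2$, $y=-1$ and $z=b^2$. Then $x+y+z=0$, $T_z=-4a^2/b^4$ and $T_x=-4b^2/a^4$. Define
$$\xi_\pm=\pm\frac{(1\pm a)^2}{4a},\qquad\eta_\pm=\pm\frac{(1\pm b)^2}{4b}.$$
These satisfy
$$\xi_++\xi_-=\eta_++\eta_-=1,\qquad4\xi_+\xi_-=1/T_z,\qquad4\eta_+\eta_-=1/T_x.$$
By (3) and (9),
$$\begin{aligned}
y^d\Phi(T_y)&+z^d\Psi(T_z)+\kappa z^dT_z^{12}\bigl(\xi_+^{25}+\xi_-^{25}\bigr)\\
&+x^d\Psi(T_x)+\kappa x^dT_x^{12}\bigl(\eta_+^{25}+\eta_-^{25}\bigr)=0.
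\end{aligned}\tag{10}$$
Expand $\Phi$ and $\Psi$ into their monomials. The sum then has
$$24+(22+2)+(22+2)=72$$
terms. Each lies in $\mathbb Q(t)$ and has its zeros and poles in $S_6$.

**Step 3: it is a circuit.** Consider a linear relation among the $72$ terms. The substitutions $t\mapsto-t$ and $t\mapsto1/t$ send $(a,b)$ to $(-a,b)$ and $(a,-b)$ respectively. The first exchanges the two $\xi$-terms and fixes all other terms. The second does the same for the two $\eta$-terms. Hence the $\xi$-terms have a common weight $\lambda$, and the $\eta$-terms have a common weight $\mu$.

Replace $\xi_+^{25}+\xi_-^{25}$ by $P_{25}(1/T_z)$ and $\eta_+^{25}+\eta_-^{25}$ by $P_{25}(1/T_x)$. Since $(x:y:z)$ is a nonconstant function of $t$, we obtain a linear relation among the elements of Lemma 7. It must be $\nu$ times (9), for some $\nu$.

The coefficient of $z^dT_z^7$ gives $\lambda\kappa q_7=\nu\varphi_7$, so $\lambda=\nu$. Likewise $\mu=\nu$.

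Now subtract $\nu$ times (10) from the original relation. What remains is a relation among distinct elements from Lemma 7 that does not involve $z^dT_z^7$. By that lemma it is trivial. So all $72$ weights equal $\nu$.

**Step 4: it is a link.** Up to nonzero constants, the $\xi$-terms and $\eta$-terms are
$$\frac{b^{230}(1\pm a)^{50}}{a}\qquad\text{and}\qquad\frac{a^{230}(1\pm b)^{50}}{b}.$$
All other terms are monomials in $a,b$ of degree at most $278$.

The function $a$ has simple zeros at $0$ and $\infty$, and $b$ has simple zeros at $\pm1$. Both have simple poles at $\pm i$ and no other poles. So every term has order at least $-1$ at $0,\infty,\pm1$, and order at least $-279$ at $\pm i$.

Let $U$ be the $\eta_+$-term and $V$ the $\xi_+$-term. Then $U$ attains these lower bounds at $\pm1$ and $\pm i$, while $V$ attains them at $0$, $\infty$ and $\pm i$. So we have a link. Finally, $V/U$ is a constant multiple of
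$$\Bigl(\frac ba\Bigr)^{231}\Bigl(\frac{1+a}{1+b}\Bigr)^{50}=\frac{(t-1)^{231}(t+1)^{331}}{2^{281}\,t^{331}},$$
which has degree $562$. ∎

To reach every $n$, we also put the examples of [BB] into the form of links.

**Lemma 9.** *For each $r\ge1$ there is an $S_6$-link of width $r$ and degree $8r-4$.*

*Proof.* Put $e=2r-1$ and
$$\gamma=-\frac{(t^2-1)^2}{4t^2},\qquad\delta=1-\gamma=\frac{(t^2+1)^2}{4t^2}.$$
By (3),
$$\gamma^e+\delta^e-\sum_{j=0}^{r-1}p_{e,j}(4\gamma\delta)^j=0.$$
This sum has $r+2$ terms.

A linear relation among them is a polynomial identity in $\gamma$. The substitution $\gamma\mapsto1-\gamma$ shows that $\gamma^e$ and $\delta^e$ have the same weight. The powers of $\gamma\delta$ are linearly independent, so all weights are equal.

Take $U=-1$, which is the term with $j=0$, and $V=\gamma^e$. Every term is a polynomial in $\gamma$ of degree at most $e$. The function $\gamma$ has its poles in $\{0,\infty\}$ and its zeros in $\{\pm1\}$. So this is a link, of degree $4e=8r-4$. ∎

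**Proof of Theorems 2 and 3(b).** Write $n-2=70k+r$ with $0\le r<70$. Using Lemma 4, glue $k$ copies of the link of Proposition 8 and, if $r>0$, the link of Lemma 9. The result is an $S_6$-link of width $n-2$ and degree
$$h\ge562k+8r-4=4(2n-5)+2k.$$
Lemma 5 gives Theorem 3(b), and also
$$Q_n\ge\frac h4\ge2n-5+\frac k2.\qquad∎$$

## 6. What remains open

Our results do not decide the integer conjecture for $3\le n\le9$ or for $n\in E$. In particular, they say nothing against the $abc$ conjecture.

For each $n$, our integer examples lie on a rational curve. They are therefore compatible with Vojta's generalization of $abc$ [Voj], which excludes a proper Zariski closed set.

The optimal constant in the polynomial problem now lies between $(2+\frac1{140})n-O(1)$ and $\binom{n-1}2$. We do not claim that $\frac1{140}$ is optimal, and we do not know whether the true growth is linear.
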